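\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the strong Bishop-Phelps property]{A short proof of the strong Bishop-Phelps property for sets with the uniform separation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Bachir proved that, on a complete symmetric set with the uniform separation property, the mappings which do not strongly attain their sup-norm form a $\sigma$-porous set, and that a Bishop-Phelps-Bollob\'as theorem holds. We derive both assertions, in their full generality, from one estimate for rank-one perturbations. The proof uses Baire's theorem and no variational principle. It also improves the Bishop-Phelps-Bollob\'as modulus.
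\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification:} Primary 46B20; Secondary 47L05, 54E52.

\section{\bf Introduction}

All Banach spaces in this note are real. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$, and $\mathcal{L}(X,Y)$ for the space of bounded linear operators from $X$ to $Y$. Lindenstrauss \cite{Li} showed that the norm attaining operators are dense in $\mathcal{L}(X,Y)$ for every $Y$ when $B_X$ is the closed convex hull of a set of uniformly strongly exposed points. Bourgain \cite{Bo} reached the same conclusion for spaces with the Radon-Nikod\'ym property.

Bachir \cite{Ba1} introduced a condition weaker than uniform strong exposure, the uniform separation property ($USP$). The main theorem of his later paper \cite[Theorem 3.3]{Ba2} concerns vector-valued mappings, linear or not, on a set with the $USP$. It says that they strongly attain their sup-norm outside a $\sigma$-porous set of exceptions, and that they satisfy a quantitative Bishop-Phelps-Bollob\'as theorem.

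The proof in \cite{Ba2}, which is the only earlier one we know, transfers the problem to the set of functionals $T\mapsto w^*(T(x))$ in the dual of the space of mappings. A pseudometric is defined on that set and shown to be complete by means of the Hausdorff distance. Then a weak$^*$ form of the $USP$ is verified, and strong maxima on the two sets are compared \cite[Proposition 3.4, Lemmas 3.5 and 3.6]{Ba2}. The two assertions finally come from two variational principles \cite[Theorems 3.3 and 3.7]{Ba1}.

We prove the theorem (Theorem \ref{main} below) without the transfer and without these principles. A single rank-one perturbation produces a ball of mappings whose maximizing sequences all end up near a prescribed point or its opposite. The radius of this ball gives the porosity, and the prescribed point gives the Bishop-Phelps-Bollob\'as theorem, with a modulus four times that of \cite{Ba2}.

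The ingredients are classical. Perturbing a mapping $F$ by a rank-one operator in the direction of $F(x)$ goes back to Lindenstrauss \cite{Li}. Localizing the maximizing sequences at each scale $1/n$ is the method of Deville, Godefroy and Zizler \cite{DGZ}, and a preliminary perturbation is the usual way to place the extremum in their principle. Deville and Revalski \cite{DR} showed that the method yields $\sigma$-porosity; see \cite{GZZ} for a recent version based on measures of non-compactness. The argument closest to ours is that of Kim and Lee \cite[Theorem 3.1]{KL} (see also \cite{Le}). They apply the method directly to $\|F(\cdot)\|$ and obtain density of strongly norm attaining polynomials from uniformly strongly exposed points. What we add is the observation that this direct computation does not need an exposing functional, because the value of the functional at $x$ cancels, and that keeping track of its margin gives the whole of Bachir's theorem.

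Section \ref{S2} fixes the terminology and Section \ref{S3} contains the proof. In Section \ref{S4} we recover the application to norm attaining operators.

\section{Notions and Definitions}\label{S2}

Let $X$ and $W\neq\{0\}$ be Banach spaces, let $C=-C$ be a nonempty subset of $X$, and let $\gamma$ be a pseudometric on $C$ such that $\gamma(-x,-y)=\gamma(x,y)$ for all $x,y\in C$. We call $\gamma$ complete if every $\gamma$-Cauchy sequence has a limit in $C$, not necessarily unique. In that case every totally bounded sequence has a convergent subsequence. Put
\[
\gamma^s(x,y):=\min(\gamma(x,y),\gamma(x,-y))=\min(\gamma(x,y),\gamma(-x,y)).
\]
This is again a pseudometric, since $\gamma(x,\sigma\tau z)\leq\gamma(x,\sigma y)+\gamma(y,\tau z)$ for all signs $\sigma,\tau$.

\begin{definition}[\cite{Ba1,Ba2}]
The space $(C,\gamma)$ has the $USP$ in $X$ with modulus $\omega_C:(0,\infty)\to(0,\infty)$ if for all $x\in C$ and $\eta>0$ there is $f\in B_{X^*}$ such that
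\begin{equation}\label{usp}
f(y)\leq f(x)-\omega_C(\eta)\quad\text{whenever } y\in C \text{ and } \gamma(x,y)\geq\eta.
\end{equation}
\end{definition}

In \cite{Ba2} this is required only for small $\eta$. That makes no difference, because a functional and a constant which serve for one value of $\eta$ serve for all larger ones. We do not assume that $\omega_C$ is monotone.

Let $\mathcal{C}_b(C,W)$ be the space of bounded $\gamma$-continuous mappings from $C$ to $W$, with the sup-norm $\|\cdot\|_\infty$. A sequence $(y_k)\subset C$ is \emph{maximizing} for $F\in\mathcal{C}_b(C,W)$ if $\|F(y_k)\|\to\|F\|_\infty$.

\begin{definition}
A mapping $F\in\mathcal{C}_b(C,W)$ \emph{attains $\gamma^s$-strongly its sup-norm} at $\bar{x}\in C$ if $\|F(\bar{x})\|=\|F\|_\infty$ and $\gamma^s(y_k,\bar{x})\to0$ for every maximizing sequence $(y_k)$ of $F$.
\end{definition}

We write $\mathring{B}(z;r)$ for the open ball with center $z$ and radius $r$.

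\begin{definition}
A subset $A$ of a metric space $E$ is \emph{porous} if there are $\lambda_0\in(0,1]$ and $r_0>0$ such that, for all $z\in E$ and $0<r\leq r_0$, the set $\mathring{B}(z;r)\setminus A$ contains an open ball of radius $\lambda_0r$. A countable union of porous sets is called \emph{$\sigma$-porous}.
\end{definition}

A subset of a $\sigma$-porous set is $\sigma$-porous. Porous sets are nowhere dense, so by Baire's theorem a $\sigma$-porous subset of a Banach space has dense complement.

\section{Main result}\label{S3}

\begin{theorem}\label{main}
Let $X,W,C,\gamma$ be as in Section \ref{S2}. Assume that $C$ is norm bounded, that $\gamma$ is complete, that the identity $(C,\gamma)\to(C,\textnormal{weak})$ is continuous, and that $(C,\gamma)$ has the $USP$ in $X$ with modulus $\omega_C$. Let $(\mathcal{Z},\|\cdot\|_{\mathcal{Z}})$ be a Banach space contained in $\mathcal{C}_b(C,W)$ such that

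$(i)$ $\|\cdot\|_{\mathcal{Z}}\geq\|\cdot\|_\infty$;

$(ii)$ $f(\cdot)e\in\mathcal{Z}$ and $\|f(\cdot)e\|_{\mathcal{Z}}\leq\|f\|\|e\|$ for all $f\in X^*$ and $e\in W$.

\noindent Then:

$(1)$ For every $S\in\mathcal{C}_b(C,W)$, the set
\[
\mathcal{G}(S):=\{T\in\mathcal{Z}: S+T \textnormal{ attains } \gamma^s\textnormal{-strongly its sup-norm}\}
\]
has $\sigma$-porous complement in $(\mathcal{Z},\|\cdot\|_{\mathcal{Z}})$.

$(2)$ Let $\varepsilon,\eta>0$, and let $T\in\mathcal{Z}$ and $x\in C$ satisfy
\[
\|T\|_\infty=1\quad\text{and}\quad\|T(x)\|>1-\frac{\varepsilon}{2}\,\omega_C(\eta).
\]
Then there are $S\in\mathcal{Z}$ with $\|S\|_\infty=1$ and $\bar{x}\in C$ such that

\quad $(a)$ $S$ attains $\gamma^s$-strongly its sup-norm at $\bar{x}$;

\quad $(b)$ $\gamma^s(\bar{x},x)<\eta$ and $\|T-S\|_\infty<\varepsilon$.
\end{theorem}

In \cite[Theorem 3.3]{Ba2}, part $(2)$ has the hypothesis $\|T(x)\|>1-\frac{\varepsilon}{8}\omega_C(\varepsilon/4)$ and the conclusion $\gamma^s(\bar{x},x)<\varepsilon$. That statement follows by taking $\eta=\varepsilon/4$.

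Two lemmas precede the proof, both under the hypotheses of the theorem. For $x\in C$ and $\eta>0$, let $\mathcal{U}(x,\eta)$ be the set of those $F\in\mathcal{C}_b(C,W)$ for which every maximizing sequence $(y_k)$ satisfies $\gamma^s(y_k,x)<\eta$ for all large $k$. Considering a constant sequence, we see that
\begin{equation}\label{loc}
F\in\mathcal{U}(x,\eta)\ \text{ and }\ \|F(\bar{x})\|=\|F\|_\infty\quad\Longrightarrow\quad\gamma^s(\bar{x},x)<\eta.
\end{equation}

\begin{lemma}\label{ball}
Let $F\in\mathcal{C}_b(C,W)$, $x\in C$ and $\eta,t>0$ be such that
\[
\rho:=\tfrac12\big(\|F(x)\|-\|F\|_\infty+t\,\omega_C(\eta)\big)>0.
\]
Then there is $R\in\mathcal{Z}$ with $\|R\|_{\mathcal{Z}}\leq t$ such that $F+R+H\in\mathcal{U}(x,\eta)$ for every $H\in\mathcal{Z}$ with $\|H\|_{\mathcal{Z}}<\rho$.
\end{lemma}

\begin{proof}
Take $f\in B_{X^*}$ as in \eqref{usp} and $e\in S_W$ with $F(x)=\|F(x)\|e$. Put $R:=tf(\cdot)e$, so that $\|R\|_{\mathcal{Z}}\leq t$ by $(ii)$. Let $G:=F+R+H$, where $\|H\|_{\mathcal{Z}}<\rho$. If $\gamma^s(x,y)\geq\eta$, then \eqref{usp} applies to both $y$ and $-y$, so $|f(y)|\leq f(x)-\omega_C(\eta)$. By $(i)$ and the triangle inequality,
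\begin{align*}
\|G(x)\|&\geq\|F(x)\|+tf(x)-\|H\|_{\mathcal{Z}},\\
\|G(y)\|&\leq\|F\|_\infty+tf(x)-t\,\omega_C(\eta)+\|H\|_{\mathcal{Z}}.
\end{align*}
Subtracting, we get
\[
\|G\|_\infty-\|G(y)\|\geq\|G(x)\|-\|G(y)\|\geq2(\rho-\|H\|_{\mathcal{Z}}).
\]
The last number is positive and independent of $y$. Hence a maximizing sequence $(y_k)$ of $G$ has $\gamma^s(x,y_k)\geq\eta$ for only finitely many $k$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that for every $n\geq1$ there is $x_n\in C$ with $F\in\mathcal{U}(x_n,1/n)$. Then $F$ attains $\gamma^s$-strongly its sup-norm.
\end{lemma}

\begin{proof}
Fix a maximizing sequence of $F$. For each $n$, all but finitely many of its terms lie in the two $\gamma$-balls of radius $1/n$ centered at $x_n$ and $-x_n$. The sequence is therefore totally bounded for $\gamma$, and a subsequence $\gamma$-converges to some $\bar{x}\in C$. By continuity $\|F(\bar{x})\|=\|F\|_\infty$, so $\gamma^s(\bar{x},x_n)<1/n$ for all $n$ by \eqref{loc}. Now if $(y_k)$ is any maximizing sequence and $n\geq1$, then $\gamma^s(y_k,\bar{x})\leq\gamma^s(y_k,x_n)+\gamma^s(x_n,\bar{x})<2/n$ for all large $k$.
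\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All balls below are taken in $(\mathcal{Z},\|\cdot\|_{\mathcal{Z}})$.

$(1)$ By Lemma \ref{limit}, the set $\mathcal{Z}\setminus\mathcal{G}(S)$ is covered by the sets
\[
A_n:=\{T\in\mathcal{Z}: S+T\notin\mathcal{U}(x,1/n)\text{ for every }x\in C\},\qquad n\geq1,
\]
so it suffices to show that each $A_n$ is porous. Put $\omega:=\omega_C(1/n)$ and $\lambda_0:=\min(1/2,\omega/8)$. Given $T\in\mathcal{Z}$ and $r>0$, let $F:=S+T$ and choose $x\in C$ with $\|F(x)\|>\|F\|_\infty-r\omega/4$. Apply Lemma \ref{ball} with $\eta=1/n$ and $t=r/2$. Then $\rho>r\omega/8\geq\lambda_0r$ and $\|R\|_{\mathcal{Z}}\leq r/2$, whence
\[
\mathring{B}(T+R;\lambda_0r)\subset\mathring{B}(T;r)\setminus A_n.
\]

$(2)$ Choose $0<t<\varepsilon/2$ with $\|T(x)\|>1-t\,\omega_C(\eta)$, and apply Lemma \ref{ball} to $F=T$. The ball $V:=\mathring{B}(T+R;\min(\rho,\varepsilon/2-t))$ is contained in both $\mathcal{U}(x,\eta)$ and $\mathring{B}(T;\varepsilon/2)$. By $(1)$ and Baire's theorem, the nonempty open set $V\setminus\{0\}$ contains some $G\in\mathcal{G}(0)$. Thus $G$ attains $\gamma^s$-strongly its sup-norm at a point $\bar{x}$, and $\gamma^s(\bar{x},x)<\eta$ by \eqref{loc}. The mapping $S:=G/\|G\|_\infty$ satisfies $(a)$, and
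\[
\|T-S\|_\infty\leq\|T-G\|_\infty+\big|\|G\|_\infty-1\big|\leq2\|T-G\|_\infty<\varepsilon.\qedhere
\]
\end{proof}

\section{Banach spaces with property $n.u.s.$}\label{S4}

Following \cite{Ba2}, a Banach space $X$ has property $n.u.s.$ if $B_X$ is the closed convex hull of a symmetric set $C\subset S_X$ which has the $USP$ for the norm metric. For completeness we deduce, along the same lines as \cite[Theorem 4.7]{Ba2}, Bachir's extension of the theorem of Lindenstrauss. Its conclusion is called property $(\sigma A)$ there.

\begin{corollary}
Let $X$ have property $n.u.s.$, let $Y$ be a Banach space, and let $\mathcal{Z}$ be a closed subspace of $\mathcal{L}(X,Y)$ containing the rank-one operators. Then the operators in $\mathcal{Z}$ which do not attain their norm form a $\sigma$-porous subset of $\mathcal{Z}$.
\end{corollary}

\begin{proof}
We may assume $Y\neq\{0\}$. We first check that the closure $\overline{C}$ has the $USP$. Given $x\in\overline{C}$ and $\eta>0$, put $\omega:=\omega_C(\eta/2)$ and choose $x'\in C$ with $\|x-x'\|<\frac12\min(\eta,\omega)$. Let $f$ be given by \eqref{usp} for $x'$ and $\eta/2$. If $y\in\overline{C}$ and $\|x-y\|\geq\eta$, then $y$ is a limit of points of $C$ at distance greater than $\eta/2$ from $x'$. Hence $f(y)\leq f(x')-\omega\leq f(x)-\omega/2$.

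Since $B_X$ is the closed convex hull of $C$, restriction to $\overline{C}$ embeds $\mathcal{Z}$ isometrically in $\mathcal{C}_b(\overline{C},Y)$. So Theorem \ref{main} applies to $\overline{C}$ with the norm metric, and every operator in $\mathcal{G}(0)$ attains its norm at a point of $\overline{C}\subset S_X$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ba1} M. Bachir, \emph{Norm attaining operators and variational principle}, Studia Math. \textbf{265} (2022), 343--360.

\bibitem{Ba2} M. Bachir, \emph{A strong Bishop-Phelps property and a new class of Banach spaces with the property $(A)$ of Lindenstrauss}, arXiv:2304.12611 (2023).

\bibitem{Bo} J. Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{A smooth variational principle with applications to Hamilton-Jacobi equations in infinite dimensions}, J. Funct. Anal. \textbf{111} (1993), 197--212.

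\bibitem{DR} R. Deville and J. P. Revalski, \emph{Porosity of ill-posed problems}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1117--1124.

\bibitem{GZZ} P. Georgiev, V. Zhelinski and B. Zlatanov, \emph{Perturbation method in Musielak-Orlicz sequence spaces}, arXiv:2603.28404 (2026).

\bibitem{KL} J. Kim and H. J. Lee, \emph{Strong peak points and strongly norm attaining points with applications to denseness and polynomial numerical indices}, arXiv:0806.0507 (2008).

\bibitem{Le} H. J. Lee, \emph{Strong peak points and denseness of strong peak functions}, arXiv:0705.2650 (2007).

\bibitem{Li} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\end{thebibliography}

\end{document}
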